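\documentclass[12pt,a4paper]{amsart}

\usepackage[hmargin=2.0cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{A short proof of Buryak's formula for the extended open potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q53; Secondary 14H10}
\keywords{Open intersection numbers, KdV hierarchy, wave function}

\begin{document}

\begin{abstract}
A. Buryak expressed the extended generating series of the open intersection numbers through the wave function of the Witten--Kontsevich solution of the KdV hierarchy. We give a short proof of his formula. Its main step, the verification of an initial condition, has so far required the value of the wave function at the origin and an infinite family of orthogonality relations. We show that, after multiplication by the space variable, this step is an integration by parts.
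\end{abstract}

\maketitle

\section{Introduction}

Let $\oM_{g,n}$ be the moduli space of stable curves of genus $g$ with $n$ marked points, and let $\mathbb L_1,\ldots,\mathbb L_n$ be the cotangent line bundles on it. Their intersection numbers are collected in the closed potential
$$
F^c(t_0,t_1,\ldots;u):=\sum_{\substack{g\ge 0,\,n\ge 1\\2g-2+n>0}}\frac{u^{2g-2}}{n!}\sum_{k_1,\ldots,k_n\ge 0}t_{k_1}\cdots t_{k_n}\int_{\oM_{g,n}}\prod_{i=1}^n c_1(\mathbb L_i)^{k_i}.
$$
According to a conjecture of E.~Witten (\cite{Wit91}), established by M.~Kontsevich (\cite{Kon92}), the series $\exp(F^c)$ is a tau-function of the KdV hierarchy.

For Riemann surfaces with boundary, R.~Pandharipande, J.~Solomon and R.~Tessler (\cite{PST14}) proposed an analogous description by the open KdV equations, which was confirmed in~\cite{BT17}. A.~Buryak (\cite{Bur15}) included these equations in a larger system, whose distinguished solution $F^{o,ext}$ is called the extended open potential. In~\cite{Bur16} he found an explicit expression for $F^{o,ext}$ in terms of $F^c$.

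The purpose of this paper is to give a simpler proof of that formula. We quote only two results, both about the closed potential: the string equation and the Witten--Kontsevich theorem.

\subsection{Extended open KdV equations}

Put $R:=\mbC[u,u^{-1}]$, and let $F\in R[[t_*,s_*]]$ be a power series in $t_0,t_1,\ldots$ and $s_0,s_1,\ldots$. We write $x:=t_0$. On the series $F$ and $F^c$, and on the series $\Phi$ and $\psi$ below, a subscript $n$ stands for $\p/\p t_n$ and a subscript $s_n$ stands for $\p/\p s_n$. With the abbreviation
$$
M_F:=\frac12\p_x^2+F_0\p_x+\frac12F_0^2+\frac12F_{0,0}+F^c_{0,0},
$$
the system that defines $F^{o,ext}$ reads
\begin{align}
F_{s_0}&=u\left(\frac12F_0^2+\frac12F_{0,0}+F^c_{0,0}\right),\label{eq:F1}\\
\frac{n+1}{u^2}F_{s_n}&=M_FF_{s_{n-1}},&&n\ge 1,\label{eq:F2}\\
\frac{2n+1}{2u^2}F_n&=M_FF_{n-1}+\frac12F_0F^c_{0,n-1}+\frac34F^c_{0,0,n-1},&&n\ge 1,\label{eq:F3}\\
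\left.F\right|_{t_{\ge 1}=0,\,s_*=0}&=0.\label{eq:F4}
\end{align}
Setting $s_{\ge 1}=0$ in its solution gives the open potential of~\cite{PST14}.

\subsection{Buryak's formula}

For a series $P\in R[[t_*]]$, let $G_z(P)$ be the result of the substitution
$$
t_i\mapsto t_i-\frac{(2i-1)!!}{u^{2i}z^{2i+1}},\qquad i\ge 0,
$$
where $(-1)!!:=1$. Put
$$
\xi:=\sum_{i\ge 0}\frac{t_iu^{2i}z^{2i+1}}{(2i+1)!!}+\sum_{i\ge 0}\frac{s_iu^{2i+1}z^{2i+2}}{2^{i+1}(i+1)!},\qquad
D(z):=\sum_{n\ge 0}\frac{d_n}{u^{2n}z^{3n}},
$$
where
\begin{equation}\label{eq:numbers}
d_n:=\sum_{i=0}^n3^i|a_{n-i}|\prod_{k=1}^i\left(n+\frac12-k\right),\qquad
a_n:=(-1)^n\frac{(6n)!}{288^n(2n)!(3n)!}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{Bur16}}]\label{theorem:main}
System \eqref{eq:F1}--\eqref{eq:F4} has exactly one solution $F^{o,ext}\in R[[t_*,s_*]]$, and
\begin{equation}\label{eq:main}
\exp(F^{o,ext})=\Coef_{z^0}\left[D(z)\frac{G_z(\exp(F^c))}{\exp(F^c)}\exp(\xi)\right].
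\end{equation}
\end{theorem}

\noindent Existence and uniqueness were first obtained in~\cite{Bur15}. We do not assume them, since the proof gives them together with the formula.

\subsection{Relation to earlier work}

As in~\cite{Bur16}, there are two things to check: that the two sides of~\eqref{eq:main} satisfy the same linear equations, and that the right-hand side restricts to $1$ at $t_{\ge1}=0$, $s_*=0$.

For the first, Buryak proves a recursion for the differential parts of the fractional powers of the Lax operator, using the calculus of pseudo-differential operators (\cite[Section~3 and Appendix~A.1]{Bur16}; see also \cite[Appendix~A]{OS20}). We replace this by two terms of Taylor's formula and the classical leading-term argument for Baker--Akhiezer functions (see \cite{Kri77}).

The second is the main part of the theorem. Call the restriction $\varphi(x)$. The earlier proofs identify the wave function at the origin with the Airy series and reduce the equality $\varphi'=0$ to one orthogonality relation for each Taylor coefficient. Buryak obtains these relations from two recursively defined sequences of Laurent polynomials, a parity argument and a quadratic identity for the Airy series. M.~Bertola and D.~Yang (\cite{BY15}), who treat all $r$-reduced KP hierarchies, introduce the dual wave function, determine its value at the origin too, and apply the bilinear identity. D.~Yang and C.~Zhou (\cite{YZ20}) show that every solution admits a formula of the shape~\eqref{eq:main}, but take the coefficients~$d_n$ from~\cite{Bur16}.

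To compute $\varphi$, both \cite{Bur16} and \cite{BY15} use the Schr\"odinger equation only at $x=0$, where its potential vanishes. Our observation is that one should keep the potential. It is a multiple of~$x$, so the equation converts multiplication by $x$ into a differential operator in $z$, and integration by parts gives $x\varphi'=0$ at once. The value of the wave function at the origin, the dual wave function, and the quadratic and bilinear identities are then not needed.

The ingredients of this computation are known, and we prove each of them in a few lines. The operator $S$ of Section~\ref{section:proof} is due to V.~Kac and A.~Schwarz (\cite{KS91}). Its adjoint, and the equations in Lemmas~\ref{lemma:f} and~\ref{lemma:D}, appear in equivalent forms in~\cite{Bur16,BY15}. The third order equation for $D$ that results from Lemma~\ref{lemma:D} was also written down by A.~Alexandrov (\cite[Section~3]{Ale15}).

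\subsection{Organization of the paper}

Section~\ref{section:kdv} states the two quoted results. In Section~\ref{section:linear} we linearize equations \eqref{eq:F1}--\eqref{eq:F3} and check that the wave function solves the linear system. In Section~\ref{section:proof} we compute the initial value and conclude.

\section{Wave function of the KdV hierarchy}\label{section:kdv}

\subsection{Formal series}

We work in the ring $R((z^{-1}))[[t_*,s_*]]$ of power series in $t_*,s_*$ whose coefficients are Laurent series in $z^{-1}$. The symbol $O(z^k)$ denotes an element that contains no power of $z$ higher than $z^k$. A \emph{differential operator} will mean a polynomial in $\p_x$ with coefficients in $R[[t_*]]$; in particular, it does not depend on $z$.

The wave function is the invertible element
\begin{equation}\label{eq:psi}
\psi:=\frac{G_z(\exp(F^c))}{\exp(F^c)}\exp(\xi)=\exp\bigl(\xi+G_z(F^c)-F^c\bigr).
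\end{equation}
Thus the right-hand side of~\eqref{eq:main} is the well-defined series $\Coef_{z^0}(D\psi)\in R[[t_*,s_*]]$.

\subsection{String equation}

The closed potential satisfies (\cite{Wit91})
\begin{equation}\label{eq:string}
F^c_0-\sum_{i\ge 0}t_{i+1}F^c_i=\frac{t_0^2}{2u^2}.
\end{equation}
In particular, $\left.F^c\right|_{t_{\ge1}=0}=\frac{x^3}{6u^2}$.

\subsection{Witten--Kontsevich theorem}

Let $L:=\p_x^2+2F^c_{0,0}$. We use the fact that $\exp(F^c)$ is a KdV tau-function (\cite{Kon92}) in its standard form for the wave function (see e.g.~\cite{Dic03}): there are differential operators $B_0=\p_x,B_1,B_2,\ldots$ such that
\begin{equation}\label{eq:wave}
L\psi=z^2\psi,\qquad \psi_n=B_n\psi,\quad n\ge 0.
\end{equation}
One has $B_n=\frac{u^{2n}}{(2n+1)!!}(L^{n+\frac12})_+$, but only the existence of $B_n$ will matter.

\section{Linear form of the extended open KdV equations}\label{section:linear}

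Let $F$ have zero constant term and put $\Phi:=e^F$. Since $M_F=\frac12e^{-F}\circ L\circ e^F$, multiplication by $\Phi$ shows that equations \eqref{eq:F1}--\eqref{eq:F3} are equivalent to
\begin{align}
&\Phi_{s_0}=\frac u2L\Phi,\qquad \Phi_{s_n}=\frac{u^2}{2(n+1)}L\Phi_{s_{n-1}},&&n\ge1,\label{eq:lin-s}\\
&\frac{2n+1}{u^2}\Phi_n=L\Phi_{n-1}+F^c_{0,n-1}\Phi_0+\frac32F^c_{0,0,n-1}\Phi,&&n\ge1.\label{eq:lin-t}
\end{align}

\begin{proposition}\label{proposition:linear}
The wave function $\psi$ satisfies equations \eqref{eq:lin-s} and \eqref{eq:lin-t}.
\end{proposition}

\begin{proof}
By~\eqref{eq:psi}, $\psi_{s_n}=\frac{u^{2n+1}z^{2n+2}}{2^{n+1}(n+1)!}\psi$. Together with $L\psi=z^2\psi$, this gives~\eqref{eq:lin-s}.

Fix $n\ge 1$ and put $h:=F^c_{0,n-1}$. By~\eqref{eq:wave}, the difference of the two sides of~\eqref{eq:lin-t} for $\Phi=\psi$ equals $Q\psi$, where $Q$ is a differential operator. Differentiating $L\psi=z^2\psi$ by $t_{n-1}$, we get $L\psi_{n-1}=z^2\psi_{n-1}-2h_x\psi$. Hence
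\begin{equation}\label{eq:Q}
Q\psi=\frac{2n+1}{u^2}\psi_n-z^2\psi_{n-1}-h\psi_0+\frac{h_x}{2}\psi.
\end{equation}
Taylor's formula gives $G_z(F^c)-F^c=-z^{-1}F^c_0+\frac12z^{-2}F^c_{0,0}+O(z^{-3})$, so that
\begin{equation}\label{eq:expansion}
\frac{\psi_m}{\psi}=\frac{u^{2m}z^{2m+1}}{(2m+1)!!}-\frac{F^c_{0,m}}{z}+\frac{F^c_{0,0,m}}{2z^2}+O(z^{-3}),\qquad m\ge 0.
\end{equation}
We substitute this in~\eqref{eq:Q} and obtain
$$
\frac{Q\psi}{\psi}=\frac{u^{2n-2}z^{2n+1}}{(2n-1)!!}-\left(\frac{u^{2n-2}z^{2n+1}}{(2n-1)!!}-hz+\frac{h_x}{2}\right)-hz+\frac{h_x}{2}+O(z^{-1})=O(z^{-1}).
$$
On the other hand, \eqref{eq:expansion} with $m=0$ implies $\p_x^k\psi=(z^k+O(z^{k-1}))\psi$ for all $k\ge 0$. If $Q$ had a nonzero leading term $q\p_x^k$, then $Q\psi/\psi$ would have the leading term $qz^k$ with $k\ge0$. Therefore $Q=0$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

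Let $f(x,z):=\left.\psi\right|_{t_{\ge1}=0,\,s_*=0}$ and $\Res:=\Coef_{z^{-1}}$. Consider the operators
$$
T:=\frac1{u^2}\left(\frac1z\p_z-\frac1{2z^2}\right),\qquad S:=z-T,\qquad S^*:=z+T.
$$
For any $p,q\in R((z^{-1}))[[x]]$, the series $p\cdot Tq+Tp\cdot q=u^{-2}\p_z(pq/z)$ has zero residue. Thus,
\begin{equation}\label{eq:parts}
\Res(p\cdot Sq)=\Res(S^*p\cdot q).
\end{equation}

\begin{lemma}\label{lemma:f}
We have $\p_xf=Sf$ and $2u^{-2}xf=(z^2-S^2)f$.
\end{lemma}

\begin{proof}
Put $\theta_i:=\delta_{i,0}x-\frac{(2i-1)!!}{u^{2i}z^{2i+1}}$, so that $f=\exp\bigl(F^c(\theta)-\frac{x^3}{6u^2}+xz\bigr)$. The derivation $V:=\p_x+\frac{1}{u^2z}\p_z$ satisfies $V\theta_i=\delta_{i,0}-\theta_{i+1}$. By the chain rule and the string equation~\eqref{eq:string}, $V(F^c(\theta))=\frac{\theta_0^2}{2u^2}$. Hence
$$
\frac{Vf}{f}=\frac{(x-z^{-1})^2}{2u^2}-\frac{x^2}{2u^2}+z+\frac{x}{u^2z}=z+\frac1{2u^2z^2},
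$$
which is the first equation. Since $S$ commutes with $\p_x$, it implies $\p_x^2f=S^2f$. The restriction of $L\psi=z^2\psi$ is $\p_x^2f+2u^{-2}xf=z^2f$, and the second equation follows.
\end{proof}

\begin{lemma}\label{lemma:D}
Let $C:=\sum_{n\ge0}|a_n|u^{-2n}z^{-3n}$. Then $S^*(D/z)=C$ and $(S^*)^2C=z^2C$.
\end{lemma}

\begin{proof}
In~\eqref{eq:numbers}, separate the term $i=0$ of $d_n$ and take the ratio of consecutive $|a_n|$. This gives $d_0=a_0=1$ and
$$
d_n-\left(3n-\tfrac32\right)d_{n-1}=|a_n|,\qquad
\left(3n-\tfrac52\right)\left(3n-\tfrac12\right)|a_{n-1}|-6n|a_n|=0,\qquad n\ge1.
$$
We have $T(z^{-k})=-u^{-2}\left(k+\frac12\right)z^{-k-2}$. So the left-hand side of the first relation is the coefficient of $u^{-2n}z^{-3n}$ in $S^*(D/z)=D+T(D/z)$. The left-hand side of the second is the coefficient of $u^{-2n-2}z^{-3n-1}$ in $((S^*)^2-z^2)C=(T^2+2u^{-2}\p_z)C$. Apart from the constant term $d_0$ in the first series, no other monomials occur.
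\end{proof}

\begin{proposition}\label{proposition:initial}
The series $\varphi(x):=\Coef_{z^0}(Df)$ is equal to $1$.
\end{proposition}

\begin{proof}
By~\eqref{eq:parts} and the first equations of the two lemmas,
$$
\varphi'=\Res\left(\frac Dz\cdot Sf\right)=\Res(C\cdot f).
$$
Multiply this by $2u^{-2}x$. By~\eqref{eq:parts} and the second equations of the two lemmas,
$$
2u^{-2}x\,\varphi'=\Res\bigl(C\cdot(z^2-S^2)f\bigr)=\Res\bigl((z^2-(S^*)^2)C\cdot f\bigr)=0.
$$
Hence $\varphi\in R[[x]]$ is constant. Both $D$ and $f(0,z)$ have the form $1+O(z^{-1})$, so $\varphi(0)=1$.
\end{proof}

We can now finish the proof of the theorem. The coefficients of the linear system \eqref{eq:lin-s}--\eqref{eq:lin-t} do not depend on $z$. By Proposition~\ref{proposition:linear}, the series $\Coef_{z^0}(D\psi)$ therefore solves this system, and by Proposition~\ref{proposition:initial} it restricts to $1$ at $t_{\ge1}=0$, $s_*=0$. Its logarithm is thus a solution of \eqref{eq:F1}--\eqref{eq:F4}.

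For uniqueness, let $\Phi$ be the difference of the exponentials of two solutions. It satisfies \eqref{eq:lin-s}--\eqref{eq:lin-t} and vanishes at $t_{\ge1}=0$, $s_*=0$. Induction on $n$ shows that, for every variable $v\in\{t_1,t_2,\ldots,s_0,s_1,\ldots\}$, we have $\p_v\Phi=Q_v\Phi$ with a differential operator $Q_v$. Suppose $\Phi\ne0$. Choose a monomial of $\Phi$ of the least total degree $m\ge1$ in these variables, and a variable $v$ from the list that occurs in it. Then $\p_v\Phi$ has a term of degree $m-1$, while $Q_v\Phi$ has none. Hence $\Phi=0$, and Theorem~\ref{theorem:main} follows.\qed

\end{document}
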